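\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{note}[definition]{Note}
\newtheorem{problem}[definition]{Problem}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1:}\ }{\hfill$\Box$\par\medskip}

\def\K{\mathbb F}
\def\Z{\mathbb Z}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{\bf $q$-Inverting pairs, differences of projections,\\
and the $q$-tetrahedron algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ito and Terwilliger showed that, up to isomorphism, the finite-dimensional
irreducible type 1 modules for the $q$-tetrahedron algebra $\boxtimes_q$
correspond bijectively to the $q$-inverting pairs. We give a short,
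self-contained proof, valid over any field. It rests on two observations.
First, each of the four inclusions that define a $q$-inverting pair
accounts for the three relations on one face of the tetrahedron.
Second, by inverting differences of spectral projections one can write the
action of every generator in terms of the pair.
\end{abstract}

\section{Introduction}

\noindent In what follows $\K$ is an arbitrary field, and $q$ is a nonzero
element of $\K$ with infinite multiplicative order.

\medskip
\noindent
Ito and Terwilliger defined the $q$-tetrahedron algebra $\boxtimes_q$ in
\cite{qtet}; it is closely tied to the tridiagonal pairs of \cite{TD00}.
Its finite-dimensional modules were studied further in
\cite{FN09,IRT,Miki}. In \cite[Theorems 4.5, 4.6]{inv} Ito and Terwilliger
proved, for $\K$ algebraically closed, that a finite-dimensional irreducible
$\boxtimes_q$-module of type 1 is determined by the action of the two
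generators $x_{02},x_{13}$, and that the actions which occur are exactly the
{\it $q$-inverting pairs}. Theirs is the only earlier proof known to us.
It quotes seven results on the shape, action tables, and flags of a module
from \cite[Sections 13--16]{qtet}. Irreducibility under $x_{02},x_{13}$ is
obtained by a long analysis of a minimal invariant subspace
\cite[Proposition 7.11]{inv}. For the converse, a split decomposition is
built by three invariant subspace arguments, and then the relations are
checked one kind at a time.

\medskip
\noindent
Here we derive both directions from two lemmas of linear algebra, and use no
structure theory for $\boxtimes_q$-modules. Lemma \ref{lem:weyl} translates a
$q$-Weyl relation into a condition on flags, in two ways. Comparing the two
ways, we see that the condition propagates around each face of the
tetrahedron. This replaces the action tables and gives all twelve $q$-Weyl
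relations at once. Lemma \ref{lem:proj} inverts a difference of two
projections. This constructs the generators $x_{r,r+1}$ and also writes them
as polynomials in $x_{02},x_{13}$, so irreducibility under $x_{02},x_{13}$
becomes immediate. One invariant subspace argument remains, in
Lemma \ref{lem:zero}.

\medskip
\noindent
Several ingredients come from earlier work, although we prove all that we use.
The four flags and their $\Z_4$ symmetry are from \cite{qtet,inv}, and the
maps we construct are the split operators of \cite{inv}. The identities
(\ref{eq:fac1}), (\ref{eq:fac2}) and the equality of flags in
Lemma \ref{lem:weyl} are from \cite[Section 11]{qtet}; intersecting two flags
to get a bidiagonal action is a device of \cite[Section 8]{inv}.
Lemma \ref{lem:zero} is a condensed form of the argument of Ito, Tanabe, and
Terwilliger \cite[Section 4]{TD00}, which reappears in
\cite[Lemma 8.4]{inv} and in Godjali's work on Hessenberg pairs \cite{God}.
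The facts about the difference of two projections are known in matrix
theory \cite{GT,KRS}; our contribution is their use here. Related
configurations of three flags appear in \cite{FN17,Bill}. For the
tetrahedron Lie algebra, Huang and Liu \cite{HL} build modules from four
mutually complementary subspaces, which parallels the case of diameter 1.

\medskip
\noindent
Sections 2 and 3 contain the definitions and the two theorems to be proved.
Section 4 rewrites the definition of a $q$-inverting pair in terms of flags,
and Section 5 has the two lemmas. The theorems are proved in Sections 6
and 7. Section 8 poses a problem.

\section{The algebra $\boxtimes_q$}

\noindent This section fixes our notation for $\boxtimes_q$ and its modules.
Put $\Z_4=\Z/4\Z$ and $[3]_q=q^2+1+q^{-2}$. For elements $a,b$ of a unital
$\K$-algebra, we write $a\to b$ for the {\it $q$-Weyl relation}
\[
qab-q^{-1}ba=(q-q^{-1})1 .
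\]

\begin{definition}\label{def:qtet}\rm
\cite[Definition 6.1]{qtet}
The {\it $q$-tetrahedron algebra} $\boxtimes_q$ is the unital associative
$\K$-algebra presented by eight generators $x_{rs}$
($r,s\in\Z_4$, $s-r\in\{1,2\}$) and these relations:
\begin{enumerate}
\item[(i)] $x_{r,r+2}\,x_{r+2,r}=1$ for $r\in\Z_4$;
\item[(ii)] $x_{rs}\to x_{st}$ whenever
$(s-r,t-s)\in\{(1,1),(1,2),(2,1)\}$;
\item[(iii)] $a^3b-[3]_qa^2ba+[3]_qaba^2-ba^3=0$, where
$a=x_{r,r+1}$, $b=x_{r+2,r+3}$, and $r\in\Z_4$.
\end{enumerate}
\end{definition}

\begin{note}\label{note:faces}\rm
The twelve triples $(r,s,t)$ in (ii) are the cyclic rotations of the four
triples $(n,n+1,n+2)$, $n\in\Z_4$. Thus each face of the tetrahedron with
vertex set $\Z_4$ carries three of them.
\end{note}

\noindent From now on $V$ is a nonzero finite-dimensional vector space
over $\K$.

\begin{definition}\label{def:standard}\rm
Call $A\in\End(V)$ {\it standard} if it is diagonalizable and its set of
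eigenvalues is $\{q^{d-2i}\mid 0\le i\le d\}$ for some integer $d\ge0$, the
{\it diameter} of $A$. We always list the eigenspaces $U_0,\ldots,U_d$ of $A$
so that $U_i$ belongs to $q^{d-2i}$, and we put $U_{-1}=U_{d+1}=0$.
A finite-dimensional irreducible $\boxtimes_q$-module has {\it type 1} if the
eight generators act on it as standard maps with a common diameter.
\end{definition}

\begin{note}\rm
This is the meaning of type 1 in \cite{qtet,inv}. For $\K$ algebraically
closed, every finite-dimensional irreducible module has type 1, possibly
after changing the sign of all the generators \cite[Theorem 12.3]{qtet}.
We do not use this fact.
\end{note}

\section{$q$-Inverting pairs}

\noindent We now state the correspondence of Ito and Terwilliger.

\begin{definition}\label{def:inv}\rm
\cite[Definition 4.1]{inv}
Let $K,K^*\in\End(V)$ be standard, with eigenspaces $V_0,\ldots,V_d$ and
$V^*_0,\ldots,V^*_\delta$ respectively. The ordered pair $K,K^*$ is a
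{\it $q$-inverting pair on $V$} if:
\begin{enumerate}
\item[(i)] $K^*V_i\subseteq V_0+\cdots+V_{i+1}$ and
$(K^*)^{-1}V_i\subseteq V_{i-1}+\cdots+V_d$ for $0\le i\le d$;
\item[(ii)] $KV^*_i\subseteq V^*_{i-1}+\cdots+V^*_\delta$ and
$K^{-1}V^*_i\subseteq V^*_0+\cdots+V^*_{i+1}$ for $0\le i\le\delta$;
\item[(iii)] $0$ and $V$ are the only subspaces invariant under both $K$
and $K^*$.
\end{enumerate}
An {\it isomorphism} from this pair to a $q$-inverting pair $L,L^*$ on $V'$
is a linear bijection $\sigma$ from $V$ to $V'$ with
$\sigma K\sigma^{-1}=L$ and $\sigma K^*\sigma^{-1}=L^*$.
\end{definition}

\begin{note}\rm
The star is only a label, and it is not assumed that $d=\delta$.
\end{note}

\begin{theorem}\label{thm:one}
{\rm\cite[Theorem 4.5]{inv}}
On any finite-dimensional irreducible $\boxtimes_q$-module of type 1, the
actions of $x_{02}$ and $x_{13}$ form a $q$-inverting pair.
\end{theorem}

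\begin{theorem}\label{thm:two}
{\rm\cite[Theorem 4.6]{inv}}
Given a $q$-inverting pair $K,K^*$ on $V$, there is exactly one way to make
$V$ a $\boxtimes_q$-module with $x_{02}$ acting as $K$ and $x_{13}$ acting as
$K^*$. The resulting module is irreducible and has type 1.
\end{theorem}

\begin{remark}\rm
By the uniqueness in Theorem \ref{thm:two}, a linear bijection is an
isomorphism of $q$-inverting pairs if and only if it is an isomorphism of the
corresponding modules. So the two theorems put the following in one-to-one
correspondence:
\begin{enumerate}
\item[(i)] finite-dimensional irreducible $\boxtimes_q$-modules of type 1, up
to isomorphism;
\item[(ii)] $q$-inverting pairs, up to isomorphism.
\end{enumerate}
\end{remark}

\section{Flags and the $\Z_4$ symmetry}

\noindent In this section we restate Definition \ref{def:inv}(i),(ii) as a
single condition.

\medskip
\noindent
A {\it flag of diameter $d$} on $V$ is a sequence of subspaces
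$F=\{F_i\}_{i\in\Z}$ with
\[
\cdots=F_{-1}=0\subsetneq F_0\subsetneq F_1\subsetneq\cdots\subsetneq
F_d=V=F_{d+1}=\cdots .
\]
Call $B\in\End(V)$ {\it Hessenberg on $F$} if $BF_i\subseteq F_{i+1}$ for
all $i$. A standard map $A$ with eigenspaces $U_0,\ldots,U_d$ has two flags
$A^+,A^-$ of diameter $d$, given by
\[
A^+_i=U_0+\cdots+U_i,\qquad A^-_i=U_{d-i}+\cdots+U_d\qquad(0\le i\le d).
\]
They determine $A$, because $U_i=A^+_i\cap A^-_{d-i}$. The inverse of $A$ is
standard, with the two flags interchanged.

\begin{lemma}\label{lem:flags}
Let $F,G$ be flags of diameter $d$ on $V$.
\begin{enumerate}
\item[\rm(i)] A map $B\in\End(V)$ is standard with $B^+=F$ if and only if
$(B-q^{d-2i}I)F_i\subseteq F_{i-1}$ for $0\le i\le d$.
\item[\rm(ii)] There is a standard map $S$ with $S^+=F$ and $S^-=G$ if and
only if $V=F_i\oplus G_j$ whenever $i+j=d-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts the condition is clearly necessary, so assume it holds.

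\noindent(i) The product $\prod_{i=0}^d(B-q^{d-2i}I)$ is zero and the scalars
$q^{d-2i}$ are distinct, so $B$ is diagonalizable. Its eigenvalues on $F_i$
are $q^d,\ldots,q^{d-2i}$, and none of these occurs on $V/F_i$. So $F_i$ is
the sum of the corresponding eigenspaces.

\noindent(ii) For $0\le i\le d$ put $U_i=F_i\cap G_{d-i}$. Intersecting
$V=F_{i-1}\oplus G_{d-i}$ with $F_i$ gives $F_i=F_{i-1}\oplus U_i$. Likewise
$G_{d-i}=G_{d-i-1}\oplus U_i$. Hence the $U_i$ are nonzero with direct sum
$V$, and the map acting as $q^{d-2i}$ on each $U_i$ has flags $F,G$.
\end{proof}

\noindent Given standard maps $K,K^*\in\End(V)$, define maps $K_r$ and flags
$F^r$ for $r\in\Z_4$ by
\[
(K_0,K_1,K_2,K_3)=\bigl(K,\,K^*,\,K^{-1},\,(K^*)^{-1}\bigr),
\qquad F^r=K_r^+ .
\]
Then $K_{r+2}=K_r^{-1}$ and $K_r^-=F^{r+2}$. The four inclusions in
Definition \ref{def:inv}(i),(ii) are equivalent, in order, to the cases
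$r=0,2,3,1$ of the condition
\begin{equation}\label{eq:hess}
K_{r+1}\mbox{ is Hessenberg on }F^r\qquad\qquad(r\in\Z_4).
\end{equation}

\section{Some linear algebra}

\noindent Each of the two lemmas in this section is used in both directions
of the correspondence.

\begin{lemma}\label{lem:weyl}
Let $A,B\in\End(V)$, with at least one of them standard. Then the following
are equivalent:
\begin{enumerate}
\item[\rm(i)] $A\to B$;
\item[\rm(ii)] both maps are standard, $A^-=B^+$, and $B$ is Hessenberg
on $A^+$;
\item[\rm(iii)] both maps are standard, $A^-=B^+$, and $A$ is Hessenberg
on $B^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $A$ is standard, with eigenspaces $U_0,\ldots,U_d$.
If $v\in U_i$ and $\theta=q^{d-2i}$, then
\begin{equation}\label{eq:fac1}
\bigl(qAB-q^{-1}BA-(q-q^{-1})I\bigr)v=q(A-q^{-2}\theta I)(B-\theta^{-1}I)v .
\end{equation}
So (i) holds if and only if $(B-q^{2i-d}I)U_i\subseteq U_{i+1}$ for
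$0\le i\le d$. This is the conjunction of the two conditions
\begin{align*}
(B-q^{2i-d}I)U_i&\subseteq U_{i+1}+\cdots+U_d &&(0\le i\le d),\\
BU_i&\subseteq U_0+\cdots+U_{i+1} &&(0\le i\le d).
\end{align*}
By Lemma \ref{lem:flags}(i) with $F=A^-$, the first says that $B$ is standard
with $B^+=A^-$. The second says that $B$ is Hessenberg on $A^+$. Thus
(i)$\Leftrightarrow$(ii) when $A$ is standard.

Passing from $(A,B,q)$ to $(B,A,q^{-1})$ leaves (i) and the notion of a
standard map unchanged, and interchanges the two flags of each standard map.
Hence (i)$\Leftrightarrow$(iii) when $B$ is standard. In particular each of
(i)--(iii) forces both maps to be standard, and then both equivalences apply.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $A,B\in\End(V)$ be standard of diameter $d$, and assume that
\[
A^+_i\cap B^+_j=0,\qquad A^-_j\cap B^-_i=0\qquad\qquad(i+j=d-1).
\]
Then there is a unique standard map $S$ with $S^+=A^+$ and $S^-=B^+$. It lies
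in the subalgebra of $\End(V)$ generated by $A,B$.
\end{lemma}
\begin{proof}
For $i+j=d-1$, let $P_i$ be the projection onto $A^+_i$ along $A^-_j$, and let
$Q_j$ be the projection onto $B^+_j$ along $B^-_i$. If $P_iv=Q_jv$, then this
vector lies in $A^+_i\cap B^+_j=0$, and so $v\in A^-_j\cap B^-_i=0$.
Therefore $P_i-Q_j$ is invertible. Its image lies in $A^+_i+B^+_j$, so
$V=A^+_i\oplus B^+_j$. By Lemma \ref{lem:flags}(ii) the map $S$ exists, and
it is determined by its flags.

Let $R_i$ be the projection onto $A^+_i$ along $B^+_j$. Then $R_iP_i=P_i$ and
$R_iQ_j=0$, so $R_i(P_i-Q_j)=P_i$. Also $R_i$ is the identity on the
eigenspaces of $S$ with index at most $i$, and zero on the others. Hence
\begin{equation}\label{eq:formula}
S=\sum_{i=0}^d q^{d-2i}(R_i-R_{i-1}),\qquad\qquad
R_i=P_i\,(P_i-Q_{d-1-i})^{-1}.
\end{equation}
By Lagrange interpolation $P_i$ is a polynomial in $A$, and $Q_j$ is a
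polynomial in $B$. The inverse of an invertible element of $\End(V)$ is a
polynomial in that element. The last assertion follows.
\end{proof}

\section{From $\boxtimes_q$-modules to $q$-inverting pairs}

\noindent Here we prove Theorem \ref{thm:one}. The next proposition, which
does not assume irreducibility, will also give the uniqueness in
Theorem \ref{thm:two}.

\begin{proposition}\label{prop:module}
Suppose that $V$ is a $\boxtimes_q$-module on which $x_{02},x_{13}$ act as
standard maps $K,K^*$. For $r\in\Z_4$ let $S_r$ be the action of $x_{r,r+1}$.
Then:
\begin{enumerate}
\item[\rm(i)] $S_r$ is standard, with $S_r^+=F^r$ and $S_r^-=F^{r+1}$;
\item[\rm(ii)] $K_{r+1}$ is Hessenberg on $F^r$;
\item[\rm(iii)] $S_r$ lies in the subalgebra of $\End(V)$ generated by $K,K^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Definition \ref{def:qtet}(i),(ii), the generator $x_{r,r+2}$ acts as
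$K_r$, and $K_{r+2}\to S_r\to K_{r+1}$. Applying
Lemma \ref{lem:weyl} to these two relations gives (i) and (ii).
By (i) the four flags have a common diameter $d$, and
\begin{equation}\label{eq:zero}
F^r_i\cap F^{r+1}_j=0\qquad\qquad(r\in\Z_4,\quad i+j=d-1).
\end{equation}
The cases $r$ and $r+2$ of (\ref{eq:zero}) are the hypotheses of
Lemma \ref{lem:proj} for $A=K_r$, $B=K_{r+1}$. By (i) the map $S$ of that
lemma is $S_r$. Since each $K_r$ is a polynomial in $K$ or $K^*$, we
get (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The actions $K,K^*$ of $x_{02},x_{13}$ are standard because the module has
type 1. By Proposition \ref{prop:module}(ii) they satisfy (\ref{eq:hess}),
that is, Definition \ref{def:inv}(i),(ii). A subspace invariant under $K,K^*$
is invariant under their inverses, and under each $S_r$ by
Proposition \ref{prop:module}(iii). So it is a submodule, and
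Definition \ref{def:inv}(iii) holds.
\end{proof}

\section{From $q$-inverting pairs to $\boxtimes_q$-modules}

\noindent Here we prove Theorem \ref{thm:two}. We first check that
Lemma \ref{lem:proj} applies.

\begin{lemma}\label{lem:zero}
For a $q$-inverting pair $K,K^*$ on $V$, the four flags $F^r$ have a common
diameter $d$ and satisfy {\rm(\ref{eq:zero})}.
\end{lemma}
\begin{proof}
Fix $r$. Let $F=F^r$ and $G=F^{r+1}$ have diameters $a$ and $b$, and put
\[
n=\max(a,b),\qquad\qquad W=\sum_{i+j=n-1}F_i\cap G_j .
\]
By (\ref{eq:hess}), $K_r^{-1}$ is Hessenberg on $G$ and $K_{r+1}$ is
Hessenberg on $F$. Since $F=K_r^+$ and $G=K_{r+1}^+$, for all integers $i,j$
we get
\begin{align*}
(K_r^{-1}-q^{2i-a}I)(F_i\cap G_j)&\subseteq F_{i-1}\cap G_{j+1},\\
(K_{r+1}-q^{b-2j}I)(F_i\cap G_j)&\subseteq F_{i+1}\cap G_{j-1}.
\end{align*}
So $W$ is invariant under $K_r^{-1},K_{r+1}$, and hence under $K,K^*$.
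Summands with a negative index vanish, so
$W\subseteq F_{n-1}\cap G_{n-1}\ne V$. By Definition \ref{def:inv}(iii),
$W=0$. In particular $F_{n-1}\cap G_0=0=F_0\cap G_{n-1}$, so neither
$F_{n-1}$ nor $G_{n-1}$ is $V$. Thus $a=b=n$, and $W=0$ gives (\ref{eq:zero}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
For $r\in\Z_4$ put $X_{r,r+2}=K_r$. By Lemma \ref{lem:zero} we may apply
Lemma \ref{lem:proj} to $A=K_r$, $B=K_{r+1}$; call the resulting map
$X_{r,r+1}$. For each generator $x_{rs}$ we now have a standard map $X_{rs}$
of diameter $d$, with
\[
X_{rs}^+=F^r,\qquad\qquad X_{rs}^-=F^s .
\]
We check that these maps satisfy the relations of Definition \ref{def:qtet}.
The relations (i) hold since $K_{r+2}=K_r^{-1}$.

For each of the twelve triples $(r,s,t)$ in Note \ref{note:faces},
Lemma \ref{lem:weyl} gives
\begin{equation}\label{eq:rotate}
X_{rs}\mbox{ is Hessenberg on }F^t
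\;\Longleftrightarrow\; X_{rs}\to X_{st}
\;\Longleftrightarrow\; X_{st}\mbox{ is Hessenberg on }F^r .
\end{equation}
The right-hand statement for $(r,s,t)$ is the left-hand statement for
$(s,t,r)$. So if the statements (\ref{eq:rotate}) hold for one triple on a
face, they hold for all three. The left-hand statement for $(n+2,n,n+1)$ says
that $K_{n+2}$ is Hessenberg on $F^{n+1}$, which is true by (\ref{eq:hess}).
Hence the statements (\ref{eq:rotate}) hold for all twelve triples, and we
have the relations (ii).

Next put $A=X_{r,r+1}$, $B=X_{r+2,r+3}$, and let $U_0,\ldots,U_d$ be the
eigenspaces of $A$. By (\ref{eq:rotate}) for the triples $(r+2,r+3,r)$ and
$(r+2,r+3,r+1)$, the map $B$ is Hessenberg on both $A^+$ and $A^-$. Therefore
$BU_i\subseteq U_{i-1}+U_i+U_{i+1}$. For $v\in U_i$ and $\theta=q^{d-2i}$ this
gives
\begin{equation}\label{eq:fac2}
\begin{split}
&(A^3B-[3]_qA^2BA+[3]_qABA^2-BA^3)v\\
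&\qquad\qquad=(A-q^2\theta I)(A-\theta I)(A-q^{-2}\theta I)Bv=0,
\end{split}
\end{equation}
and we have the relations (iii).

So $V$ is a $\boxtimes_q$-module on which $x_{02},x_{13}$ act as $K,K^*$.
It is irreducible by Definition \ref{def:inv}(iii), and has type 1 by
construction. In any module structure on $V$ with $x_{02},x_{13}$ acting as
$K,K^*$, the generator $x_{r,r+2}$ acts as $K_r$, and $x_{r,r+1}$ acts as
$X_{r,r+1}$ by Proposition \ref{prop:module}(i). This proves uniqueness.
\end{proof}

\section{A direction for further research}

\noindent We close with a comment and a problem.

\begin{note}\rm
The construction in Section 7 uses Definition \ref{def:inv}(iii) only through
Lemma \ref{lem:zero}. Together with Section 6, it shows that two standard maps
$K,K^*$ are the actions of $x_{02},x_{13}$ in some $\boxtimes_q$-module
structure on $V$, irreducible or not, if and only if they have the same
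diameter and satisfy (\ref{eq:hess}) and (\ref{eq:zero}). The example
$K=K^*=\mathrm{diag}(q,q^{-1})$ shows that (\ref{eq:zero}) cannot be omitted.
\end{note}

\begin{problem}\rm
Take $\K$ algebraically closed of characteristic 0, and let $K,K^*$ be a
$q$-inverting pair. For $A=K$ and $B=K^*$, express the determinants of the
maps $P_i-Q_{d-1-i}$ in (\ref{eq:formula}) in terms of the Drinfel'd
polynomial of the corresponding module (see \cite{IRT} for this polynomial).
\end{problem}

\end{document}
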